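# A Differentially Private fPTAS for the Minimum Volume Enclosing Ellipsoid with Nearly Optimal Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Volume Enclosing Ellipsoid (MVEE), or Löwner–John ellipsoid, is the affine-invariant counterpart of the minimum enclosing ball. We give a polynomial-time $(\epsilon,\delta)$-differentially private algorithm that approximates it on every input. For $1/d\le\gamma\le1$, the algorithm returns an ellipsoid of volume at most $(1+\gamma)^d$ times the optimum that leaves
$$\tilde O\Big(\frac{d^{3/2}}{\epsilon}\Big(\frac1{\sqrt\gamma}+\log\log\kappa\Big)\Big)$$
points uncovered, where $\kappa$ is the ratio between the largest and smallest length scales. For $\gamma$ between $1/d$ and a small constant, we prove that every private algorithm must leave $\Omega(d^{3/2}/(\epsilon\sqrt\gamma))$ points uncovered. The previous algorithm needed a non-degeneracy assumption on the data, and its loss was polynomial in the condition number. Under zero-concentrated differential privacy we determine the optimal loss up to a constant factor. Our main tool is a randomized sandpile process that balances the leverage scores of an arbitrary dataset.

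## 1 Introduction and Related Work

A differentially private (DP) algorithm for geometric data usually begins by finding a small region that holds almost all of the points, because this region determines the noise added later. When the region is a ball, the problem is well studied [NSV16, GKM20]. In particular, Mahpud and Sheffet [MS22] gave a linear-time $(1+\gamma)$-approximation of the minimum enclosing ball that misses $\tilde O(\sqrt d/(\gamma\epsilon))$ points.

A ball says little about data whose spread differs between directions. The standard remedy is the MVEE. It describes the convex hull up to a factor of $d$ in all directions at once [Joh48], and it underlies rounding, preconditioning and optimal design.

Mahpud, Omer and Sheffet [MOS26] recently gave the first algorithm for this problem, and for the polar John ellipsoid problem, under the standard notion of privacy. (The earlier work [LLSSY24] protects only small perturbations of a point.) For points in the unit ball, their $\rho$-zCDP algorithm misses at most $t$ points under two conditions. The first is $t=\tilde\Omega(d^{3/2}/(\eta\gamma^{3/2}\sqrt\rho))$. The second is that the input is *good*: for every unit vector $v$, fewer than $t/2$ points satisfy $\langle x,v\rangle^2<2\eta/d$. Thus the loss grows linearly with the condition number $1/\eta$, and inputs with many points on a hyperplane are excluded. They ask whether the assumption can be weakened.

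Related tasks have also been studied. Private preconditioners are known for Gaussian and subgaussian samples [KLSU19, BHS23] and for subsamplable inputs [MS25]. Private approximations of convex hulls are known in low dimension [GS21]. For exact linear spans see [KMMST24, MY26].

**Our Contribution and Organization.** We remove the assumption on the data and determine the loss. Let $P$ consist of $n$ points in the unit ball of $\mathbb R^d$, and fix a resolution $r=1/\kappa$ with $\kappa\ge16$. Let $\mathrm{OPT}(P)$ be the least volume of an ellipsoid that contains $P$ and has all semi-axes at least $r$. An ellipsoid $E$, possibly degenerate or empty, is a *$(\gamma,t)$-approximation* if
$$\mathrm{vol}(E)\le(1+\gamma)^d\,\mathrm{OPT}(P)\qquad\text{and}\qquad|P\setminus E|\le t .$$
For balls, this volume factor corresponds to a factor $1+\gamma$ in the radius. Taking $\gamma=1/d$ approximates the volume itself within a constant.

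**Theorem 1.1.** *For $\epsilon,\gamma\in(0,1]$ and $\delta,\beta\in(0,1/2)$, there is an $(\epsilon,\delta)$-DP algorithm that on every input returns, with probability at least $1-\beta$, a $(\gamma,t)$-approximation with*
$$t=\tilde O\Big(\frac{d^{3/2}}{\epsilon}\Big(\frac1{\sqrt\gamma}+\log\log\kappa\Big)+\frac d{\epsilon\gamma}\Big).$$
*It runs in time $\tilde O(n)\cdot\mathrm{poly}(d,1/\gamma,\log\kappa)$.*

The last term is dominated when $\gamma\ge1/d$. In the next two theorems, $c>0$ is a small absolute constant and $d$ exceeds an absolute constant.

**Theorem 1.2.** *Let $1/d\le\gamma\le c$, $\epsilon\le1$ and $\delta\le\epsilon/d$. If an $(\epsilon,\delta)$-DP algorithm returns a $(\gamma,t)$-approximation with probability at least $2/3$ on every input, then $t\ge c\min\{n,\ d^{3/2}/(\epsilon\sqrt\gamma)\}$.*

**Theorem 1.3.** *Let $\ln(d\ln\kappa)/d\le\gamma\le c$ and $\rho\le1$. Put*
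$$t^*=d^{3/2}\sqrt{(1/\gamma+\ln\kappa)/\rho},$$
*and let $n\ge t^*$. The least $t$ achievable by a $\rho$-zCDP algorithm with success probability $2/3$ is $\Theta(t^*)$, and this order is achieved in polynomial time.*

So the doubly logarithmic dependence in Theorem 1.1 is impossible under zCDP, the notion used in [MS22, MOS26]. That dependence allows an exponentially small $r$. As a result, on integer inputs we compete with the true MVEE, even when it is degenerate (Corollary 5.4). We also obtain the directional John ellipsoid guarantee of [MOS26] without goodness (Corollary 5.5).

The algorithm has two stages, and the first is the main new ingredient. We give each point a weight and repeatedly halve the weight of any point whose leverage score exceeds its random threshold. The threshold is redrawn after each halving. Only a few weights ever change, although each may change about $\log\kappa$ times. Rather than compose over these steps, we compare the laws of the final weights directly (Section 3). This gives a private $\mathrm{poly}(n,d)$-approximation (Section 4).

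The second stage (Section 5) follows the plan of [MS22]: step towards a noisy average of the uncovered points until few remain. Our step is a noisy, averaged form of Khachiyan's update [Kha96]. Section 6 proves the lower bounds, and Section 7 lists open problems.

Several ideas are borrowed. Filtering by leverage appears in [DV04] and, for privacy, in [BHS23, DHK23], the latter with noisy thresholds. Order-independence of our process is the least action principle for sandpiles [Dha90, FLP10]. The observation that subsampling turns one-sided privacy into two-sided privacy is from [GKKMS24]. Releasing a matrix through Gaussian samples is from [BBDS12, AKTVZ23]. Theorem 1.2 uses the fingerprinting method [BUV14] in its score-attack form [CWZ23], as do lower bounds for Gaussian covariance estimation [KMS22, Nar23, PH24].

**Comparison with the Generic Baseline.** An ellipsoid has $\Theta(d^2)$ parameters. The usual analysis of the exponential mechanism over a net of ellipsoids therefore gives a loss of about $d^2\log(\kappa/\gamma)/\epsilon$, in exponential time. Theorems 1.1 and 1.2 show that the correct exponent of $d$ is $3/2$ for small constant $\gamma$, and that it rises to $2$ at $\gamma=1/d$.

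## 2 Preliminaries

**Notation.** We write $\mathbb B$ for the unit ball and $(a)_+=\max\{a,0\}$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The notation $\tilde O$ hides factors polylogarithmic in $n,d,1/\gamma,1/\delta,1/\beta$ and $\log\log\kappa$. We assume exact real arithmetic and exact sampling, and we do not optimize constants.

For $H\succ0$ let $E(H)=\{x:x^\top H^{-1}x\le1\}$. A *test* for $P$ is a matrix $M\succeq0$ with $x^\top Mx\le1$ for all $x\in P$. It is an *$r$-test* if also $M\preceq r^{-2}I$. We control volumes through the AM–GM inequality
$$\det(MH)\le(\mathrm{tr}(MH)/d)^d.\tag{1}$$

**The Gaussian and $\chi^2$-Distributions.** If $Z\sim\chi^2_m$, then $Z\le m+2\sqrt{m\lambda}+2\lambda\le(\sqrt m+\sqrt{2\lambda})^2$ except with probability $e^{-\lambda}$ [LM00]. The singular values of an $m\times d$ standard Gaussian matrix lie in $\sqrt m\pm(\sqrt d+s)$ except with probability $2e^{-s^2/2}$ [DS01]. A *standard symmetric Gaussian matrix* is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product.

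**Differential Privacy.** Two datasets are neighbors if they differ in one entry. Let $Y,Y'$ be the outputs on two neighbors. An algorithm is $(\epsilon,\delta)$-DP if always $\Pr[Y\in O]\le e^\epsilon\Pr[Y'\in O]+\delta$. It is $\rho$-zCDP if the Rényi divergence of each order $a>1$ between $Y$ and $Y'$ is at most $a\rho$. In both cases the parameters add under adaptive composition. We use three facts from [BS16].

- Adding $\mathcal N(0,\sigma^2I)$ to a function of $L_2$-sensitivity $\Delta$ is $\Delta^2/(2\sigma^2)$-zCDP.
- $\rho$-zCDP implies $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP.
- Under $\rho$-zCDP, changing $N$ entries changes the output law by at most $\rho N^2$ in KL-divergence.

## 3 A Non-Private Procedure for Balancing Leverage Scores

Fix an integer $k\ge1$ and put $L=\lceil\log_2(k\kappa^2)\rceil$. For $S\subseteq[n]$ and a vector of *levels* $u\in\{0,\dots,L\}^S$, define
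$$\Sigma_S(u)=r^2I+\sum_{i\in S}2^{-u_i}x_ix_i^\top,\qquad \ell_i^S(u)=2^{-u_i}\,x_i^\top\Sigma_S(u)^{-1}x_i .$$
We call $\ell_i^S(u)$ the *leverage* of $i$. It has three elementary properties.

- **(L1)** Raising the level of another point, or deleting another point, does not decrease $\ell_i$. Indeed, either change decreases $\Sigma$.
- **(L2)** $\sum_{i\in S}\ell_i^S(u)=d-r^2\,\mathrm{tr}\,\Sigma_S(u)^{-1}$. So the total leverage is at most $d$, and deleting a point does not increase it.
- **(L3)** By the Sherman–Morrison formula, $\ell_i=a/(1+a)$ with $a=2^{-u_i}x_i^\top\Sigma_{S\setminus i}(u)^{-1}x_i$. So raising $u_i$ by one leaves at least half of $\ell_i$.

> **Algorithm 1: Topple$(S,k)$**
> 1. For $i\in S$ and $0\le l\le L$, set $\theta_{i,l}=(1+Z_{i,l})/k$, where the $Z_{i,l}$ are independent exponential variables of mean $1$.
> 2. Set $u=0$. Call $i$ *unstable* if $\ell_i^S(u)>\theta_{i,u_i}$.
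> 3. While some $i$ is unstable, *topple* it: $u_i\gets u_i+1$.
> 4. Return $F_S=u$.

A point at level $L$ has leverage at most $2^{-L}\kappa^2\le1/k$, so it is never toppled. Call $u$ *stable* if no point is unstable at $u$. Call it *reachable* if some sequence of topplings of unstable points leads from $0$ to $u$.

**Claim 3.1.** *The output $F_S$ is the only vector that is both reachable and stable. Every toppled point has final leverage greater than $1/(2k)$, so at most $2kd$ points are toppled.*

*Proof.* Let $w$ be stable. If $u\le w$ and $u_i=w_i$, then (L1) gives $\ell_i(u)\le\ell_i(w)\le\theta_{i,u_i}$, so $i$ is not unstable at $u$. By induction, every reachable vector is at most $w$. Hence two reachable stable vectors coincide.

Just before its last toppling, a point has leverage above $1/k$. By (L3) it keeps more than $1/(2k)$, and by (L1) it loses nothing afterwards. The count follows from (L2). ∎

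Now fix $j\notin S$ and let $S'=S\cup\{j\}$. Write level vectors for $S'$ as $(u,v)$, where $v$ is the level of $j$. Run both processes with the same thresholds on $S$. The following lemma is the core of the paper.

**Lemma 3.2.** *For every $(u,v)$, with $\ell_j=\ell_j^{S'}(u,v)$:*

*(a) $\Pr[F_{S'}=(u,v)]\le e\cdot\Pr[F_S=u]$.*

*(b) $\Pr[F_S=u\mid F_{S'}=(u,v)]\ge1-k\ell_j$, whenever the condition has positive probability.*

*Proof.* Let $\mathcal R$ be the event that $u$ is reachable for $S$, and $\mathcal R'$ the event that $(u,v)$ is reachable for $S'$. Take a sequence witnessing $\mathcal R'$ and erase the moves of $j$. By (L1), every remaining move topples a point that is unstable for $S$. So $\mathcal R'\subseteq\mathcal R$.

Reachability of $u$ depends only on the thresholds $\theta_{i,l}$ with $l<u_i$. Stability depends only on the thresholds $\theta_{i,u_i}$. The two events are therefore independent. Since $\Pr[\theta_{i,l}\ge y]=e^{-(ky-1)_+}$, Claim 3.1 gives
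$$\Pr[F_S=u]=\Pr[\mathcal R]\,e^{-\Phi},\qquad \Pr[F_{S'}=(u,v)]=\Pr[\mathcal R']\,e^{-\Phi'-(k\ell_j-1)_+},$$
where
$$\Phi=\sum_{i\in S}\big(k\ell_i^S(u)-1\big)_+,\qquad\Phi'=\sum_{i\in S}\big(k\ell_i^{S'}(u,v)-1\big)_+ .$$
The differences $\ell_i^S(u)-\ell_i^{S'}(u,v)$ are nonnegative by (L1), and they sum to at most $\ell_j$ by (L2). Thus
$$\Phi-\Phi'\le k\ell_j\le(k\ell_j-1)_++1,$$
which proves (a).

Given $F_{S'}=(u,v)$, the event $\mathcal R$ holds. The thresholds $\theta_{i,u_i}$ are then independent, each conditioned only on being at least $\ell_i^{S'}(u,v)$. So $u$ is stable for $S$ with conditional probability $e^{-(\Phi-\Phi')}\ge1-k\ell_j$. This proves (b). ∎

## 4 Finding an Initial Good Ellipsoid

Set
$$R=\lceil\log_2(2/\beta)\rceil,\qquad\lambda=\ln(2R/\delta),\qquad m=\Big\lceil4\big(\sqrt d+\sqrt{2\ln(4R/\beta)}\big)^2\Big\rceil .$$
Let $k$ be the least positive integer with
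$$k\ge4B(\sqrt{m\lambda}+\lambda),\qquad\text{where }B=1+\lambda+\ln(L+1).\tag{2}$$
As a function of $k$, the quantity $B$ grows like $\log\log k$. So $k$ exists, and $k=\tilde O(\sqrt d\log\log\kappa)$. Finally, set $V=2+\log_2(4B)$ and $q=\epsilon/(2e^2VR)$.

> **Algorithm 2: GoodEllipsoid$(P,\epsilon,\delta,\beta)$**
> 1. Repeat $R$ times, independently:
>    - Put each index in $S$ independently with probability $q$.
>    - Compute $F_S$ by Algorithm 1, and let $\Sigma=\Sigma_S(F_S)$.
>    - Draw $y_1,\dots,y_m\sim\mathcal N(0,\Sigma)$ and record $Y=\frac1m\sum_i y_iy_i^\top$.
> 2. Return $H_0$, four times the sum of the recorded matrices.

**Theorem 4.1.** *Algorithm 2 is $(\epsilon,\delta)$-DP. For every $P\subset\mathbb B$, with probability at least $1-\beta$,*
$$|P\setminus E(H_0)|\le\frac{4kd}q=\tilde O\Big(\frac{d^{3/2}\log\log\kappa}\epsilon\Big)\qquad\text{and}\qquad H_0\preceq9R\Big(r^2I+\sum_{x\in P}xx^\top\Big).$$
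*In particular, $\mathrm{tr}(MH_0)\le9R(d+n)$ for every $r$-test $M$.*

Each repetition makes at most $2kdL$ topplings, and each toppling costs $O(nd^2+d^3)$ time.

### 4.1 Privacy Analysis

Let $\nu_\Sigma$ be the law of $m$ independent samples from $\mathcal N(0,\Sigma)$.

**Claim 4.2.** *Let $\Sigma'=\Sigma+zz^\top$ with $a=z^\top\Sigma^{-1}z\le2B/k$. Then $\nu_{\Sigma'}(O)\le e\,\nu_\Sigma(O)+e^{-\lambda}$ for every event $O$.*

*Proof.* After a linear change of variables, $\Sigma=I$ and $\Sigma'=I+ae_1e_1^\top$. Under $\nu_{\Sigma'}$, the log-likelihood ratio is distributed as
$$\tfrac a2Z-\tfrac m2\ln(1+a)\le\tfrac a2(Z-m)+\tfrac{ma^2}4,\qquad Z\sim\chi^2_m .$$
Except with probability $e^{-\lambda}$, this is at most $a(\sqrt{m\lambda}+\lambda)+ma^2/4$. By (2), that is at most $\frac12+\frac1{16}<1$. ∎

**Lemma 4.3.** *Each repetition is $(\epsilon/R,\delta/R)$-DP.*

*Proof.* Let $P,P'$ differ at index $j$. Fix $S\not\ni j$, and let $Q_S$ and $Q_{S'}$ be the laws of $(y_1,\dots,y_m)$ on $P$ when the sampled set is $S$ and $S'=S\cup\{j\}$, respectively.

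The final leverage of $j$ exceeds $B/k$ only if one of its $L+1$ thresholds does. This has probability at most $(L+1)e^{1-B}=e^{-\lambda}$.

Consider any other possible outcome $F_{S'}=(u,v)$, and put $a_v=2^{-v}x_j^\top\Sigma_S(u)^{-1}x_j$. By (L3), $a_v\le2B/k$, so Claim 4.2 applies. By Claim 3.1, either $v=0$ or $a_v>1/(2k)$. Since $a_v$ halves when $v$ increases, at most $V$ values of $v$ satisfy these conditions for each $u$. Lemma 3.2(a) now gives
$$Q_{S'}(O)\le2e^{-\lambda}+\sum_uV\cdot e\Pr[F_S=u]\cdot e\,\nu_{\Sigma_S(u)}(O)=\frac\delta R+e^2V\,Q_S(O).$$

Let $Q$ be the average of $Q_S$ over the sampling of the indices other than $j$. It is the same for $P$ and $P'$. Hence
$$\Pr_P[O]\le(1-q+qe^2V)\,Q(O)+\delta/R,\qquad\Pr_{P'}[O]\ge(1-q)\,Q(O).$$
The ratio of the two coefficients is at most $1+2qe^2V=1+\epsilon/R$. ∎

### 4.2 Utility Analysis

**Lemma 4.4.** *In each repetition, $\mathbb E\,|P\setminus E(\Sigma)|\le2kd/q$.*

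*Proof.* A sampled point that is never toppled satisfies $x_i^\top\Sigma^{-1}x_i=\ell_i\le1$. So at most $2kd$ sampled points are uncovered.

Now fix $S$ and $j\notin S$, and condition on $F_{S'}=(u,v)$. Suppose $\ell_j\le1/(2k)$. Then $v=0$ by Claim 3.1, and $x_j\in E(\Sigma_S(u))$ by (L3). By Lemma 3.2(b), $x_j$ lies outside $E(\Sigma_S(F_S))$ with conditional probability at most $k\ell_j$. If instead $\ell_j>1/(2k)$, that probability is trivially at most $2k\ell_j$. Therefore
$$\Pr[x_j\notin E(\Sigma_S(F_S))]\le2k\,\mathbb E\,\ell_j^{S'}(F_{S'}).$$
The set $S$ is sampled with $(1-q)/q$ times the probability of $S'$. Summing over $S$ and $j\notin S$, the expected number of unsampled uncovered points is at most
$$2k\,\frac{1-q}q\;\mathbb E\sum_{j\in S}\ell_j^S(F_S)\le2kd\,\frac{1-q}q .$$
Adding $2kd$ proves the lemma. ∎

*Proof of Theorem 4.1.* Privacy follows from Lemma 4.3 by composition. By Markov's inequality, except with probability $2^{-R}\le\beta/2$, some repetition has $|P\setminus E(\Sigma)|\le4kd/q$. By the choice of $m$, except with probability $\beta/2$, all repetitions have $\Sigma\preceq4Y\preceq9\Sigma$. Then $H_0$ dominates every $\Sigma$. Also every $\Sigma$ is at most $r^2I+\sum_{x\in P}xx^\top$. Both bounds follow. ∎

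## 5 A Differentially Private fPTAS for the MVEE Problem

We first refine ellipsoids centered at the origin. The refinement runs in phases. A phase shrinks the current ellipsoid and then grows it towards the uncovered points.

> **Algorithm 3: Phase$(P,H,g,\Lambda,\rho,b)$**, for $0<g\le\min\{1,\Lambda\}$ and $b\ge1$
> 1. Set $\alpha=\frac g{64d}$, $T=\lceil\frac{5\Lambda}{\alpha g}\rceil$, $\zeta=\min\{1,\sqrt{gd/b}\}$, $\tau=\frac{4d}\zeta\sqrt{T/\rho}$ and $A_0=e^{-\Lambda}H$.
> 2. For $s=0,\dots,T-1$:
>    - Let $O_s=P\setminus E((1+g)A_s)$. If $|O_s|+\mathcal N(0,T/\rho)\le2\tau$, return $(1+g)A_s$.
>    - Let $\hat x=A_s^{-1/2}x/\|A_s^{-1/2}x\|$ and $W_s=\frac{(1+g)d}{\max\{|O_s|,\tau\}}\sum_{x\in O_s}\hat x\hat x^\top$.
>    - Draw a standard symmetric Gaussian matrix $G_s$, and let $X_s=\alpha(W_s+\zeta G_s-I)$.
>    - Set $A_{s+1}=A_s^{1/2}(I+X_s)A_s^{1/2}$. If $A_{s+1}\not\succ0$, return $H$.
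> 3. Return $H$.

> **Algorithm 4: Refine$(P,H_0,\Lambda,\gamma,\rho,\beta,N)$**
> 1. Let $J=\lceil\log_2(4/\gamma)\rceil$ and $g_j=2^{-j}$. Set $\Lambda_0=\Lambda$ and $\rho_0=\rho/2$. For $1\le j\le J$, set $\Lambda_j=4g_j$ and $\rho_j=2^{-(J-j)/2}\rho/8$.
> 2. Let $b=\ln\big((N+4)\sum_jT_j/\beta\big)$, where $T_j$ is the value of $T$ in phase $j$.
> 3. For $j=0,\dots,J$: set $P\gets P\cap E(H_j)$, and then $H_{j+1}\gets\mathrm{Phase}(P,H_j,g_j,\Lambda_j,\rho_j,b)$.
> 4. Return $H=H_{J+1}$.

**Theorem 5.1.** *Let $\Lambda\ge1$. Algorithm 4 is $\rho$-zCDP and makes $O(d(\Lambda+1/\gamma))$ iterations. Let $\mathcal M$ be any set of at most $N$ tests for $P$, each with $\mathrm{tr}(MH_0)\le e^\Lambda d$. With probability at least $1-\beta$, every $M\in\mathcal M$ satisfies $\mathrm{tr}(MH)\le(1+\gamma)d$, and*
$$|P\setminus E(H)|\le|P\setminus E(H_0)|+O\Big(\frac d{\sqrt\rho}\Big(\sqrt{\Lambda(d+b)}+\sqrt{\frac d\gamma}+\frac{\sqrt b}\gamma\Big)\Big),\tag{3}$$
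*where $b=O(\log(Nd\Lambda/(\gamma\beta)))$.*

The algorithm needs only the number $N$, not the set $\mathcal M$.

### 5.1 Privacy Analysis

**Lemma 5.2.** *Algorithms 3 and 4 are $\rho$-zCDP.*

*Proof.* Fix all earlier noisy answers. On neighboring inputs, the sets $O_s$ then differ by at most one insertion, deletion or replacement. So the count has sensitivity $1$ and costs $\rho/(2T)$.

Each $\hat x\hat x^\top$ has Frobenius norm $1$. Under each of the three changes, the sum divided by $\max\{|O_s|,\tau\}$ moves by at most $2/\tau$. So $W_s$ has sensitivity at most $4d/\tau=\zeta\sqrt{\rho/T}$, and releasing $W_s+\zeta G_s$ also costs $\rho/(2T)$. Composition proves the claim for Algorithm 3. For Algorithm 4, note that $\sum_j\rho_j\le\rho$. ∎

### 5.2 Utility Analysis

**Lemma 5.3.** *Let $P\subset E(H)$, and let $\mathcal M$ be a finite set of tests for $P$, each with $\mathrm{tr}(MH)\le e^\Lambda d$. Except with probability $(|\mathcal M|+4)Te^{-b}$, Algorithm 3 returns $H'$ with $|P\setminus E(H')|\le3\tau$ and $\mathrm{tr}(MH')\le e^{2g}d$ for all $M\in\mathcal M$.*

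*Proof.* The matrix $H^{-1}$ is also such a test, so add it to $\mathcal M$. Draw all the noise in advance.

*The traces stay small.* Fix $M\in\mathcal M$ and let $y_s=\mathrm{tr}(MA_s)/d$, so that $y_0\le1$. For $x\in O_s$,
$$\mathrm{tr}\big(MA_s^{1/2}\hat x\hat x^\top A_s^{1/2}\big)=\frac{x^\top Mx}{x^\top A_s^{-1}x}\le\frac1{1+g}.$$
Consequently,
$$y_{s+1}-1\le(1-\alpha)(y_s-1)+\xi_s,\qquad\xi_s=\frac{\alpha\zeta}d\big\langle A_s^{1/2}MA_s^{1/2},G_s\big\rangle .$$
The Frobenius norm of a positive semidefinite matrix is at most its trace. So, given the past, $\xi_s$ is a centered Gaussian with standard deviation at most $\alpha\zeta y_s$. Redefine $\xi_s=0$ once the algorithm has returned or one of $y_0,\dots,y_s$ exceeds $1+g$. The standard deviation is then always at most $2\alpha\zeta$.

If $s$ is the first index with $y_s>1+g$, then $\sum_{i<s}(1-\alpha)^{s-1-i}\xi_i>g$. For fixed $s$, this sum is subgaussian with variance proxy $4\alpha\zeta^2$. It therefore exceeds $g$ with probability at most
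$$\exp\big(-g^2/(8\alpha\zeta^2)\big)=\exp(-8gd/\zeta^2)\le e^{-b}.$$
By a union bound, we may assume that $y_s\le1+g$ for all iterates and all tests.

*The noise is typical.* Each of the following $2T+1$ events fails with probability at most $e^{-b}$, and we assume they all hold.

- For each $s$, the noise in the count is at most $\tau$ in absolute value. Here we use $4d/\zeta\ge4\sqrt b$.
- For each $s$, $\|G_s\|_F\le d+\sqrt{2b}$. This implies $\zeta\|G_s\|_F\le2.5d$.
- $\sum_{s<T}\mathrm{tr}\,G_s\ge-\sqrt{2dTb}$. Since $gT\ge320$, this implies $\zeta\sum_{s<T}\mathrm{tr}\,G_s\ge-d\sqrt{2gT}\ge-gdT/6$.

*The determinant grows.* Whenever an update is made, $|O_s|>\tau$. Then $W_s\succeq0$ has trace $(1+g)d$, so $\|W_s-I\|_F\le2d$. It follows that $\|X_s\|_F\le4.5\alpha d<1/2$, and so $A_{s+1}\succ0$. Moreover,
$$\ln\frac{\det A_{s+1}}{\det A_s}\ge\mathrm{tr}\,X_s-\|X_s\|_F^2\ge\alpha gd+\alpha\zeta\,\mathrm{tr}\,G_s-\frac{\alpha gd}3 .$$
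If all $T$ updates were made, $\ln\det A_s$ would grow by at least $\alpha gdT/2\ge2.5\Lambda d$. But $\ln\det(H^{-1}A_0)=-\Lambda d$. Also, (1) applied to the test $H^{-1}$ gives $\ln\det(H^{-1}A_T)\le gd\le\Lambda d$. This is a contradiction.

So the count stops the algorithm at some step $s$. At that step $|O_s|\le3\tau$, and $H'=(1+g)A_s$ satisfies $\mathrm{tr}(MH')\le(1+g)^2d\le e^{2g}d$. ∎

*Proof of Theorem 5.1.* A test remains a test when points are discarded. Since $\Lambda_{j+1}=2g_j$, the conclusion of Lemma 5.3 for one phase is its hypothesis for the next. The total failure probability is at most $\beta$, and $e^{2g_J}\le1+\gamma$.

We have $T_0=O(d\Lambda)$, and $T_j=O(d/g_j)$ for $j\ge1$. Hence $\tau_0=O(d\sqrt{\Lambda(d+b)/\rho})$, and for $j\ge1$,
$$\tau_j=O\Big(2^{-(J-j)/4}\,\frac d{\sqrt\rho}\Big(\sqrt{\frac d\gamma}+\frac{\sqrt b}\gamma\Big)\Big).$$
Summing the losses $3\tau_j$ gives (3). ∎

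*Proof of Theorem 1.1.* We use the standard lifting $x\mapsto(x,1)\in\mathbb R^{d+1}$. Let $\{x:(x-z)^\top Q^{-1}(x-z)\le1\}$ attain $\mathrm{OPT}(P)$. Let $M$ be the matrix of the quadratic form
$$(x,h)\mapsto\frac d{d+1}(x-hz)^\top Q^{-1}(x-hz)+\frac{h^2}{d+1}.$$
It is a test for the lifted points, and $\det M=c_d/\det Q$ with $c_d=d^d/(d+1)^{d+1}$. The optimal ellipsoid contains a point of $\mathbb B$, so $z^\top Q^{-1}z\le(1+\kappa)^2$. Hence $M\preceq9\kappa^2I$. After the lifted points are rescaled into the unit ball, $M$ becomes an $(r/5)$-test.

Run Algorithm 2 on these points with resolution $r/5$ and parameters $\epsilon/2,\delta/2,\beta/2$. Then run Algorithm 4 with failure probability $\beta/2$ and
$$N=1,\qquad\Lambda=\ln(9R(n+1)),\qquad\rho=\frac{\epsilon^2}{32\ln(2/\delta)} .$$
The composition is $(\epsilon,\delta)$-DP. Undo the rescaling and output $E=\{x:(x,1)\in E(H)\}$. Theorems 4.1 and 5.1 give the claimed loss and running time. With (1), they also give $\det(MH)\le(1+\gamma)^{d+1}$.

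It remains to bound the volume. By completing the square, write the form of $H^{-1}$ as $(x-hz')^\top W(x-hz')+ah^2$, so that $\det H^{-1}=a\det W$. If $a\ge1$, then $E$ has volume zero. Otherwise,
$$\Big(\frac{\mathrm{vol}\,E}{\mathrm{vol}\,\mathbb B}\Big)^2=\frac{(1-a)^d}{\det W}=a(1-a)^d\det H\le c_d\det H=\det Q\cdot\det(MH).$$
So $\mathrm{vol}\,E\le(1+\gamma)^{(d+1)/2}\,\mathrm{OPT}(P)\le(1+\gamma)^d\,\mathrm{OPT}(P)$. ∎

*Proof of the upper bound in Theorem 1.3.* Use the same lifting, but skip Algorithm 2 and start from $H_0=I$ with $\Lambda=2\ln(5\kappa)$. For $\beta=1/3$, the assumption on $\gamma$ gives $b=O(\gamma d)$. Then (3) is $O(t^*)$. ∎

### 5.3 Applications: Integer Inputs and the John Ellipsoid

**Corollary 5.4.** *Let $X\ge3$ and $1/d\le\gamma\le1$. There is a polynomial-time $(\epsilon,\delta)$-DP algorithm with the following guarantee for every $P\subset\{-X,\dots,X\}^d$. With probability at least $1-\beta$, its output has at most $(1+\gamma)^d$ times the volume of the true MVEE of $P$, and it misses $\tilde O(d^{3/2}(\gamma^{-1/2}+\log\log X)/\epsilon)$ points.*

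*Proof.* The points have norm at most $D=X\sqrt d$. Apply Theorem 1.1, rescaled, with resolution $r_0=4^{-d^2}(2dD)^{-2d}$. Then $\kappa=D/r_0$, and $\log\log\kappa=O(\log d+\log\log X)$.

Suppose $P$ affinely spans $\mathbb R^d$. Its MVEE contains an integer simplex, so it has volume at least $1/d!$. By John's theorem its semi-axes are at most $dD$. Each of them is therefore at least $(2d)^{-d}(dD)^{1-d}\ge r_0$, and $\mathrm{OPT}(P)$ is the true optimum.

Otherwise the true optimum is zero. In this case the semi-axes of the output $z+E(Q)$ have product at most $2^dD^{d-1}r_0\le4^{-d^2}$. Whenever a nondegenerate output is this small, we post-process it. Lattice reduction [LLL82] finds a nonzero $v\in\mathbb Z^d$ with
$$\sqrt{v^\top Qv}\le2^{(d-1)/4}(\det Q)^{1/(2d)}<1/2 .$$
On the ellipsoid, $\langle v,x\rangle$ ranges over an interval of length less than $1$. So its integer points lie on one known hyperplane. We return the section by that hyperplane, which has volume zero and covers the same input points. ∎

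**Corollary 5.5.** *For $P\subset\mathbb B$, let $K=\{v\in\kappa\mathbb B:|\langle x,v\rangle|\le1\text{ for all }x\in P\}$. There is a polynomial-time $(\epsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, returns a centered ellipsoid $E^\circ$ such that:*

1. *$E^\circ$ satisfies all but $\tilde O(d^{3/2}(1/\gamma+\log\log\kappa)/\epsilon)$ of the constraints $|\langle x,v\rangle|\le1$;*
2. *$K\subseteq(1+\gamma)\sqrt d\,E^\circ$;*
3. *its volume is at least $(1+\gamma)^{-d}$ times that of the largest ellipsoid inside $K$.*

*Proof.* The largest ellipsoid inside $K$ is $M_*^{1/2}\mathbb B$ for some $r$-test $M_*$. Take a $(\gamma/4)$-net of $K$ in the norm defined by $K$, with at most $(12/\gamma)^d$ points. For each $v$ in the net, $vv^\top$ is an $r$-test.

Run Algorithms 2 and 4 without lifting, with accuracy $\gamma/4$ and with $N$ large enough for all these tests. Then $b=\tilde O(d)$. Return $E^\circ=\{v:v^\top Hv\le1\}$.

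This ellipsoid satisfies the constraint of $x$ exactly when $x\in E(H)$, which gives item 1. The bound on the net gives
$$\max_{v\in K}\sqrt{v^\top Hv}\le\frac{\sqrt{(1+\gamma/4)d}}{1-\gamma/4}\le(1+\gamma)\sqrt d,$$
which is item 2. Item 3 is (1) applied to $M_*$. ∎

On a good input in the sense of [MOS26], the polytope lies inside $\sqrt{d/\eta}\,\mathbb B$. So the corollary covers those inputs, and its dependence on $1/\eta$ is doubly logarithmic.

## 6 Lower Bounds

### 6.1 The Dependence on the Dimension and the Accuracy

We prove Theorem 1.2 together with the same bound for $\rho$-zCDP, where we write $\epsilon=\sqrt\rho$. The plan is to draw points from a random ellipsoid. An accurate output must correlate with that ellipsoid, and privacy limits the contribution of each point to this correlation.

Rescale so that inputs lie in $2\mathbb B$ and the resolution is at most $1/8$. Let $\mathcal S$ be the space of traceless symmetric matrices, of dimension $p=\Theta(d^2)$. Let $\Delta=\sqrt{C_1\gamma d}$ for a large constant $C_1$, and draw $\Theta\sim\mathcal N(0,(\Delta^2/p)I)$ in $\mathcal S$.

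Standard Gaussian bounds give $\mathbb E\|\Theta\|=O(\sqrt{C_1\gamma})$. We choose $c$ after $C_1$, small enough that $\mathbb E\,e^{\|\Theta\|}=O(1)$ and that, for large $d$, the event
$$\mathcal G=\{\|\Theta\|\le1/4\ \text{ and }\ \|\Theta\|_F\ge0.99\Delta\}$$
has probability at least $0.99$.

Let $z$ have density proportional to $(1-\|z\|^2)_+^2$, and let $\mu_\Theta$ be the law of $e^{-\Theta/2}z$. The direction $\omega=z/\|z\|$ is uniform on the sphere and independent of $1-\|z\|^2\sim\mathrm{Beta}(3,d/2)$. Since $\det e^\Theta=1$, the support of $\mu_\Theta$ is an ellipsoid of volume $\mathrm{vol}\,\mathbb B$. Put $\tau_0=10^{-4}$.

**Lemma 6.1.** *There is a map $E\mapsto\hat\Theta(E)\in\mathcal S$ with the following property. If $\|\Theta\|\le1/4$, $\mu_\Theta(E)\ge\tau_0$ and $\mathrm{vol}\,E\le(1+\gamma)^d\,\mathrm{vol}\,\mathbb B$, then*
$$\|\hat\Theta(E)-\Theta\|_F\le O(\sqrt{\gamma d})+\|\Theta\|_F/192,$$
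*with an absolute implied constant.*

*Proof.* Write $E=\{x:(x-x_0)^\top W(x-x_0)\le1\}$. Let $a=1-12/(\tau_0d)$ and $A=aW$. Define $\hat\Theta(E)$ as the orthogonal projection of $2I-4(I+A)^{-1}$ onto $\mathcal S$. For degenerate $E$, let $\hat\Theta(E)=0$.

Put $M=e^\Theta$ and $Z=M^{-1/2}AM^{-1/2}$, and denote the eigenvalues of $Z$ by $e^{2\eta_i}$. The volume bound gives $\sum_i\eta_i\ge-\gamma d-O(1)$.

Anderson's inequality [And55] states that, under a symmetric log-concave density, a symmetric convex set has at least the mass of any of its translates. So $\Pr[z^\top Zz\le a]\ge\tau_0$. Since $\mathbb E(1-\|z\|^2)\le6/d$, Markov's inequality gives $\Pr[\|z\|^2<a]\le\tau_0/2$. Hence $\Pr[\omega^\top Z\omega\le1]\ge\tau_0/2$. Representing $\omega$ by independent standard Gaussians $g_i$, we obtain
$$\frac{\tau_0}2\le\Pr\Big[\sum_i(e^{2\eta_i}-1)g_i^2\le0\Big]\le\mathbb E\,e^{-\frac14\sum_i(e^{2\eta_i}-1)g_i^2}=\prod_i\big(e^{\eta_i}\cosh\eta_i\big)^{-1/2}.$$
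So $\sum_i\ln\cosh\eta_i\le\gamma d+O(1)=O(\gamma d)$, where we used $\gamma\ge1/d$. Since $\tanh^2\eta\le2\ln\cosh\eta$,
$$\|(I+Z)^{-1}(I-Z)\|_F^2=\sum_i\tanh^2\eta_i=O(\gamma d).$$
Next,
$$(I+A)^{-1}-(I+M)^{-1}=\big[I+(I+A)^{-1}(M-I)\big]\,M^{-1/2}\,\big[(I+Z)^{-1}(I-Z)\big]\,M^{1/2}(I+M)^{-1}.$$
Every factor other than the second bracket has operator norm at most $2$. So this difference has Frobenius norm $O(\sqrt{\gamma d})$. Finally, $2I-4(I+M)^{-1}=2\tanh(\Theta/2)$, and $|2\tanh(y/2)-y|\le|y|^3/12\le|y|/192$ for $|y|\le1/4$. ∎

Let $\sigma(x)\in\mathcal S$ be the gradient with respect to $\Theta$ of the log-density of $\mu_\Theta$ at $x$.

**Claim 6.2.** *For fixed $\Theta,U\in\mathcal S$ and $x\sim\mu_\Theta$, we have $\mathbb E\langle U,\sigma(x)\rangle=0$ and $\mathbb E\langle U,\sigma(x)\rangle^2\le2e^{2\|\Theta\|}\|U\|_F^2$.*

*Proof.* The density is a constant, independent of $\Theta$, times $(1-x^\top e^\Theta x)_+^2$. Differentiating the matrix exponential gives
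$$\langle U,\sigma(x)\rangle=-\frac{2z^\top\tilde Uz}{1-\|z\|^2},\qquad\tilde U=\int_{-1/2}^{1/2}e^{s\Theta}Ue^{-s\Theta}\,ds .$$
The matrix $\tilde U$ is symmetric and traceless, and $\|\tilde U\|_F\le e^{\|\Theta\|}\|U\|_F$. So $\omega^\top\tilde U\omega$ has mean zero and second moment $2\|\tilde U\|_F^2/(d(d+2))$. Also $\mathbb E(1-\|z\|^2)^{-2}=(d+4)(d+2)/8$. The claim follows for $d\ge4$. ∎

*Proof of Theorem 1.2.* We may assume that $t$ is an integer and that $N=2t+1\le n$. Give the algorithm independent points $x_1,\dots,x_N\sim\mu_\Theta$ and $n-N$ copies of the origin. Any point outside $2\mathbb B$ is first replaced by the origin. This preserves privacy and never happens under $\mathcal G$. Under $\mathcal G$ we also have $\mathrm{OPT}\le\mathrm{vol}\,\mathbb B$.

Let $E$ be the output. Let $E^{(i)}$ be the output when $x_i$ is replaced by an independent copy. Given $\Theta$, the ellipsoid $E^{(i)}$ is independent of $x_i$.

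*The output correlates with $\Theta$.* By independence, $\Pr[\mu_\Theta(E^{(i)})<\tau_0,\ x_i\in E^{(i)}]\le\tau_0$. Privacy then gives
$$\Pr[\mu_\Theta(E)<\tau_0,\ x_i\in E]\le\max\{e\tau_0+\delta,\ e\sqrt{\tau_0}\}\le0.03 .$$
The second term covers zCDP, by Cauchy–Schwarz and the Rényi bound of order $2$.

Under $\mathcal G$, a successful output contains more than half of the $x_i$. So the probability that $\mathcal G$ holds, the algorithm succeeds and $\mu_\Theta(E)<\tau_0$ is at most $0.06$. Thus $\mathcal G$ and the hypotheses of Lemma 6.1 hold together with probability at least $0.99\cdot\frac23-0.06=0.6$. On this event, for $C_1$ large, $\|\hat\Theta(E)-\Theta\|_F\le\|\Theta\|_F/100$.

Let $U(E)=\hat\Theta(E)/\|\hat\Theta(E)\|_F$, or $0$ if $\hat\Theta(E)=0$. Then $\langle U(E),\Theta\rangle\ge0.98\|\Theta\|_F$ on this event, and $\langle U(E),\Theta\rangle\ge-\|\Theta\|_F$ always. Since $\mathbb E\|\Theta\|_F\le\Delta$,
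$$\mathbb E\langle U(E),\Theta\rangle\ge(1.98\cdot0.99\cdot0.6-1)\Delta\ge\Delta/6.\tag{4}$$

*Privacy limits the correlation.* The density of $\mu_\Theta$ is continuously differentiable in $\Theta$, with locally bounded support. So $f(\Theta)=\mathbb E[U(E)\mid\Theta]$ can be differentiated under the integral. Its derivatives are integrable by Claim 6.2. Gaussian integration by parts gives
$$\mathbb E\langle U(E),\Theta\rangle=\frac{\Delta^2}p\,\mathbb E\,\mathrm{div}f(\Theta)=\frac{\Delta^2}p\sum_{i=1}^N\mathbb E\langle U(E),\sigma(x_i)\rangle.\tag{5}$$
Condition on $\Theta$ and on both datasets. The function $\phi(\cdot)=\langle U(\cdot),\sigma(x_i)\rangle$ is bounded in absolute value by $\|\sigma(x_i)\|_F$. Applying $(\epsilon,\delta)$-DP to its positive and negative parts gives
$$\mathbb E\phi(E)\le\mathbb E\phi(E^{(i)})+2\epsilon\,\mathbb E|\phi(E^{(i)})|+2\delta\|\sigma(x_i)\|_F .$$
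Under zCDP, Cauchy–Schwarz gives instead
$$\mathbb E\phi(E)\le\mathbb E\phi(E^{(i)})+\big((e^{2\rho}-1)\,\mathbb E\phi(E^{(i)})^2\big)^{1/2}.$$
Now average over the data. By Claim 6.2 and independence, $\phi(E^{(i)})$ has mean zero and second moment at most $2e^{2\|\Theta\|}$. Summing Claim 6.2 over an orthonormal basis of $\mathcal S$ gives $\mathbb E\|\sigma(x_i)\|_F=O(de^{\|\Theta\|})$. Since $\delta d\le\epsilon$, each summand in (5) is $O(\epsilon)$.

Comparing (4) with (5) gives $N=\Omega(p/(\epsilon\Delta))=\Omega(d^{3/2}/(\epsilon\sqrt\gamma))$. ∎

### 6.2 The Dependence on the Range under zCDP

*Proof of the lower bound in Theorem 1.3.* Section 6.1 gives $t=\Omega(d^{3/2}/\sqrt{\gamma\rho})$. It remains to prove $t=\Omega(d^{3/2}\sqrt{\ln\kappa/\rho})$, which we do by a packing argument.

Let $h=\lfloor d/2\rfloor$ and $N=\lfloor\frac15\sqrt{d\ln\kappa/\rho}\rfloor$, and suppose $t<Nh/2$. Draw $z_1,\dots,z_h$ independently and uniformly from $\mathbb B$. The input consists of $N$ copies of each $z_i$, padded with the origin. It lies in a subspace of dimension $h$, so $\mathrm{OPT}\le\kappa^{-d/2}\,\mathrm{vol}\,\mathbb B$.

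Call $E$ *small* if $\mathrm{vol}\,E\le\kappa^{-d/4}\,\mathrm{vol}\,\mathbb B$. Since $\kappa\ge16$, a successful output is small. It also contains at least half of the $z_i$. So for some $i$, the event that $E$ is small and contains $z_i$ has probability at least $1/3$.

If the $N$ copies of $z_i$ are replaced by the origin, the output is independent of $z_i$. The same event then has probability at most $\kappa^{-d/4}$. Group privacy and data processing give
$$\rho N^2\ge\tfrac13\cdot\tfrac d4\ln\kappa-\ln2 .$$
For large $d$ this contradicts the choice of $N$. Hence $t\ge Nh/2$. ∎

## 7 Discussion and Open Problems

For $\gamma$ between $1/d$ and a small constant, the loss of a private enclosing ellipsoid is $d^{3/2}/(\epsilon\sqrt\gamma)$, up to logarithmic factors and the $\log\log\kappa$ term. Three questions remain.

First, can $\log\log\kappa$ be replaced by a function of $\log^*\kappa$, as in the one-dimensional interior point problem [BNSV15], while keeping the exponent $3/2$? In our analysis the range affects the loss only through the union bound over the $L+1$ thresholds of a single point.

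Second, our bounds do not match for $\gamma\ll1/d$. There the lower bound stays at $\Omega(d^2/\epsilon)$, while the loss of our algorithm continues to grow polynomially in $1/\gamma$.

Third, Algorithm 1 relies on a curator who keeps the weights secret. We have not treated the local model, which [MS22] handles for balls.
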